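# Exact temperature-scaling laws replace the biphasic Arrhenius law in the uncatalyzed Belousov–Zhabotinsky model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Arrhenius diagram of a relaxation oscillator bends when heating erodes its timescale separation. Jacobs *et al.* recently described this bend as a crossover between two lines, with activation energies $E_t$ and $E_t+E_\epsilon$ for the uncatalyzed Belousov–Zhabotinsky (BZ) reaction. Here we derive and prove the exact laws for their model. It has a unique limit cycle throughout the oscillatory range, and both proposed limiting formulas for the period are strict lower bounds at every temperature in that range. The activation energy at the Hopf bifurcation is $E_t+C E_\epsilon$, where $C$ is an explicit rational function of the synthesis ratio that is always below $5/6$ and can be negative. At low temperatures the activation energy overshoots $E_t$, so the diagram is never globally convex. The waveform asymmetry scales as $\epsilon\ln(1/\epsilon)$ rather than $\epsilon$. Finally, one cycle of the waveform, in unknown units, determines all model parameters. The Hopf formula and the Hopf lower bound extend to broader classes of Liénard oscillators.

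## I. Introduction

The periods of chemical and biological oscillators are commonly summarized by one activation energy [1]. Over wide temperature ranges this summary often fails, and the deviations carry information about the mechanism [2,3]. Extracting that information requires knowing which deviations a given model produces.

Jacobs *et al.* [4] traced one class of deviations to the fast–slow structure itself. They assign activation energies $E_t$ to the time unit and $E_\epsilon<0$ to the timescale separation parameter $\epsilon$. A quasi-steady-state approximation gives the slope $E_t$ in the cold. A linear stability analysis gives $E_t+E_\epsilon/2$ near the Hopf bifurcation, or $E_t+E_\epsilon$ for a skeleton model [5] of the uncatalyzed BZ reaction. They estimate $E_\epsilon$ from the waveform asymmetry, taken proportional to $\epsilon$. These approximations leave open whether the period attains the proposed slopes, and what holds between the two limits.

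Several related results are available. Manns, Best and Golubitsky [6] study parameter derivatives of the period near a general Hopf point. Gibo *et al.* [7] connect waveform distortion to temperature compensation, and Thommen [8] finds a square-root onset of asymmetry in a circadian model. Relaxation asymptotics are known for the Oregonator [9] and the autocatalator [10]. None of these works treats the uncatalyzed BZ model.

Here we first give two results for general Liénard oscillators. We then bring the BZ model into Liénard form, determine its periodic orbits for all parameters, and derive the scaling of its period, amplitude and waveform. Results 1–7 are theorems, proved in the Supplemental Material. Quoted numbers are evaluations of closed formulas, and comparisons with Ref. [4] refer to its main text.

## II. Nonlinearity shifts the activation energy at a Hopf bifurcation

As in Ref. [4], let $\epsilon=\epsilon_0e^{E_\epsilon/RT}$ with $E_\epsilon<0$, and let the time unit be $t/\tau=t_0e^{E_t/RT}$. The period is $P=(t/\tau)P_\tau$. The apparent activation energy between two temperatures is

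$$E=R\,\frac{\Delta\ln P}{\Delta(1/T)}=E_t+E_\epsilon\,\frac{\Delta\ln P_\tau}{\Delta\ln\epsilon}.\tag{1}$$

Consider a smooth Liénard oscillator

$$\delta\ddot y+D(y)\dot y+g(y)=0,\qquad g(y_0)=0,\qquad m:=g'>0.\tag{2}$$

Dots denote $d/d\tau$, and the damping $D$ may depend on $\delta$. Since $g$ is increasing, it can serve as a coordinate, and a subscript $g$ denotes $d/dg$. We put

$$n=m^{1/3},\qquad m_0=m(y_0),\qquad D_0=D(y_0),\qquad P_h=2\pi\sqrt{\delta/m_0}.$$

The quantity $P_h$ is the "Hopf limit" of Ref. [4].

**Result 1: The period departs from the Hopf limit at first order.** *Suppose that $D_0$ crosses zero transversally as $\delta$ varies, and that $D_{gg}(y_0)>0$ there. Then the bifurcation is supercritical, and for small $D_0<0$,*

$$\ln\frac{P_\tau}{P_h}=\frac{-D_0}{D_{gg}}\left[\frac{D_g^2}{3\delta m}-\frac{3n_{gg}}{2n}\right]+O(D_0^2),\tag{3}$$

*with all coefficients evaluated at $y_0$.*

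This is the classical amplitude-dependent frequency shift [11], in a form that displays its sign. It vanishes at the bifurcation, but its derivative generally does not. It therefore changes the Arrhenius slope at leading order.

For example, take the FitzHugh–Nagumo (FHN) model $\epsilon\dot u=u-u^3-v$, $\dot v=u-bv+a$, with $0<b<1$. Suppose it has a supercritical Hopf point $\epsilon_H$, and put $s=b\epsilon_H\in(0,1]$. Equation (3) gives

$$\left.\frac{d\ln P_\tau}{d\ln\epsilon}\right|_{\epsilon_H}=\frac1{1-bs}\left[\frac12-\frac{2b(1-s)}{3(1-2b+bs)}\right].\tag{4}$$

Linear theory predicts $1/2$. For $b=1/2$, the exact slope takes every value in $(-\infty,1]$ as $a$ varies.

**Result 2: The Hopf limit is a global lower bound.** *If $n$ is concave in $g$, every nonconstant periodic solution of (2) has $P_\tau\ge P_h$, whatever the damping. The inequality is strict if $n$ is strictly concave.*

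The hypothesis is Schaaf's condition $5g''^2\ge3g'g'''$ for undamped oscillators [12]. Period bounds for damped Liénard equations are also a classical subject [13].

## III. The uncatalyzed BZ model has fixed nullclines and a unique limit cycle

The model, Eq. (12) of Ref. [4], is

$$\dot u=\frac{\sqrt u\,(v-u)}{\epsilon}-\frac{u-\epsilon^2}{u+\epsilon^2},\qquad \dot v=f-\frac{u-\epsilon^2}{u+\epsilon^2},\tag{5}$$

with synthesis ratio $0<f<1$. The variables $u>0$ and $z=v-u>0$ are proportional to the HBrO₂ and H₂Q concentrations. Define

$$y=\frac{\sqrt u}{\epsilon},\qquad\delta=2\epsilon^2,\qquad h=\frac{y^2-1}{y^2+1},\qquad\phi=\frac hy.$$

Then (5) becomes, exactly,

$$\delta\dot y=z-\phi(y),\qquad\dot z=f-yz.\tag{6}$$

In Ref. [4], $\epsilon$ changes both the timescales and the nullclines. In these coordinates it changes only the timescales. Using $v=z+\delta y^2/2$, we also obtain (2), with

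$$g=h-f,\qquad D=\delta y+\phi'(y),\qquad m=(1-h)^{3/2}(1+h)^{1/2}.\tag{7}$$

The function $\phi$ has a single maximum, at $y=y_*$. There $h=f_*=(\sqrt5-1)/2$ and $\phi=\phi_*=f_*^{5/2}\approx0.3003$. We will use three polynomials:

$$k=f^2+f-1,\qquad Q=2f^3+4f^2+f-4,\qquad W=5-f+3f^2-2f^3-2f^4.$$

**Result 3: The Hopf curve is the exact boundary of oscillation.** *The model has a periodic orbit if and only if $f>f_*$ and $\epsilon<\epsilon_H$, where*

$$2\epsilon_H^2=k\left(\frac{1-f}{1+f}\right)^{3/2}.\tag{8}$$

*This orbit is unique and stable, and the Hopf bifurcation is always supercritical.*

The Arrhenius diagram is therefore single-valued and ends at a temperature $T_H$. From here on, $f\in(f_*,1)$ is fixed.

## IV. Exact laws govern the period, amplitude and waveform

Let $\Delta v$ be the peak-to-peak amplitude of $v$. The variable $z$ has one maximum and one minimum per cycle. Like the measured signal in Ref. [4], it rises slowly and falls quickly in the cold. We define the asymmetry $R_\epsilon$ as its falling time divided by its rising time. Any increasing function of $z$ has the same asymmetry.

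**Result 4: Both limiting formulas underestimate the period at every temperature.** *For all $0<\epsilon<\epsilon_H$,*

$$P_\tau>\max\left\{\frac{2^{3/2}\pi\,\epsilon}{(1+f)^{1/4}(1-f)^{3/4}},\ \frac{\Delta v}{f(1-f)}\right\}.\tag{9}$$

The two entries are the Hopf and relaxation limits of Ref. [4]. The first becomes an equality at $\epsilon_H$. By (1), the apparent activation energy between any lower temperature and $T_H$ is thus strictly greater than $E_t+E_\epsilon$.

**Result 5: The activation energy at the bifurcation is $E_t+C(f)E_\epsilon$.** *Let $\lambda=\ln(\epsilon_H/\epsilon)\to0^+$. Then*

$$\ln P_\tau=\ln P_H-C(f)\lambda+O(\lambda^2),\qquad P_H=\frac{2\pi\sqrt k}{1+f},$$

*where*

$$C(f)=1-\frac1{3W}\left[k(2k+7)+\frac{2Q^2}{1-f^2}\right]<\frac56,\tag{10}$$

*and $C(f)\to-\infty$ as $f\to1$. The amplitude and asymmetry satisfy*

$$\Delta v=8k(1-f)\sqrt{\frac\lambda W}+O(\lambda),\qquad 1-R_\epsilon=\frac{16Q}{3\pi}\sqrt{\frac{k\lambda}{f(1-f^2)W}}+O(\lambda).\tag{11}$$

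To illustrate the size of the correction, take $E_t=75.1$ kJ/mol and $E_\epsilon=-34$ kJ/mol from Ref. [4]. The biphasic law gives 41 kJ/mol for every $f$, whereas (10) gives:

| $f$ | 0.65 | 0.75 | 0.85 | 0.90 |
|---|---|---|---|---|
| $C(f)$ | 0.66 | 0.81 | 0.06 | −1.91 |
| $E_t+CE_\epsilon$ (kJ/mol) | 53 | 47 | 73 | 140 |

The polynomial $Q$ changes sign at $f\approx0.765$. At any other $f$, eliminating $\lambda$ predicts the other observables from the waveform: $\Delta v\propto|1-R_\epsilon|$ and $\ln(P_\tau/P_H)\propto(1-R_\epsilon)^2$, with explicit coefficients. For $Q<0$, the asymmetry approaches 1 from above.

**Result 6: The activation energy overshoots $E_t$ at low temperatures.** Let $h_s(z)$ be the value of $h$ on the branch $1\le y\le y_*$ of $z=\phi(y)$. Define

$$P_0=\frac{\phi_*}{1-f}+\int_0^{\phi_*}\frac{dz}{f-h_s(z)},\qquad d=\Omega_0\left(\frac{4b_*^2}{a_*}\right)^{1/3}.$$

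Here $b_*=f-f_*$, $a_*=\sqrt5f_*^{11/2}/2$, and $-\Omega_0\approx-2.338$ is the first zero of the Airy function. Let $\kappa=Z_*(0)$, where $Z_*$ is the unique solution on $[0,\infty)$ of

$$\frac{dZ}{dU}=-\frac{f-\sqrt UZ}{1-\sqrt UZ},\qquad0\le\sqrt UZ\le f.\tag{12}$$

*Then $1.18f<\kappa<1.89f$. As $\epsilon\to0$, with $\eta=\epsilon^2\ln(1/\epsilon)$,*

$$P_\tau=P_0-\frac{\kappa\,\epsilon^{2/3}}{f(1-f)}+\left[\frac d{b_*}+\frac d{1-f}-\frac{\kappa^2}{2f^2}\right]\epsilon^{4/3}+O(\eta),\tag{13}$$

$$\Delta v=\phi_*-\kappa\epsilon^{2/3}+d\,\epsilon^{4/3}+O(\eta),\tag{14}$$

$$R_\epsilon=\frac{\epsilon\,[L+o(1)]}{\sqrt{\phi_*}\,P_0},\qquad L=\ln\frac{8\phi_*^3}{f(1-f)\epsilon^2}.\tag{15}$$

*Moreover, $P_H<1.2P_0$ for every $f$.*

Equation (14) confirms the amplitude exponent $2/3$ of Ref. [4] and replaces its coefficient 1.31 by $\kappa(f)$.

By (13), the period approaches its cold asymptote from below. Between two sufficiently low temperatures with a fixed ratio of $\epsilon$, Eq. (1) therefore gives $E>E_t$. A convex function with a finite limit at infinity cannot lie below that limit, so the Arrhenius diagram is never globally convex. When $C(f)>0$, heating first raises the apparent activation energy above $E_t$ and eventually lowers it below $E_t$.

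By (15), the Arrhenius slope of $R_\epsilon$ between two such temperatures is $E_\epsilon[1-2/L+o(1/L)]$. For $f=3/4$ and the room-temperature value $\epsilon=7.5\times10^{-4}$ of Ref. [4], the leading bias $2/L$ is about 14%.

**Result 7: One cycle determines the parameters at any temperature.** *Suppose that $\psi(t)=c\,z(t/t_s)$ is known over one cycle, with unknown concentration unit $c>0$ and time unit $t_s>0$. Then $\psi$ determines $f$, $\epsilon$, $c$ and $t_s$ uniquely.*

Two noise-free cycles at different temperatures thus determine $E_t$ and $E_\epsilon$ exactly, and they test whether $f$ is constant. Neither temperature has to be near a limiting regime. The proof shows that the limit cycle is not algebraic, as Odani did for the van der Pol equation [14]. It uses Puiseux series in the manner of Demina [15].

## V. Conclusion and discussion

We have replaced the two-line approximation for the uncatalyzed BZ model by bounds valid at all oscillatory temperatures and by sharp laws at both ends. The mechanism proposed by Jacobs *et al.*, a loss of timescale separation, is exact in the coordinates (6). Its quantitative signature differs from the biphasic law.

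**A test of the skeleton model.** The bound $P_H<1.2P_0$ places the end of the Arrhenius curve less than 20% above the extrapolated cold asymptote. Equivalently, the Hopf line can exceed that asymptote only for $\epsilon>\epsilon_H/1.2$. For $E_\epsilon=-34$ kJ/mol and $T_H\le380$ K, this window is narrower than 7 K. A larger measured excess would rule out the model with constant $f$. The asymptote must be estimated with (13), because a straight fit at finite $\epsilon$ includes the overshoot.

**Implications for other oscillators.** Equation (4) shows that the frequency shift is not peculiar to BZ chemistry. An activation energy measured near the loss of a rhythm depends on the nonlinearities as well as on the linearization. The shift can even reverse the direction of the bend.

**What remains open.** Our theorems concern the models. Applying the asymmetry laws to experiment assumes that the electrode signal increases with $z$. Result 7 requires a calibration up to scale, and its sensitivity to noise is unknown. We have not treated phase noise or the catalyzed reaction, nor shown that $P_\tau(\epsilon)$ has only one minimum.

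## Data availability statement

No experimental or simulated data were generated or analyzed.

## Supplemental Material

### S1. The period near a Hopf bifurcation (Result 1)

Put $\xi=y-y_0$ and measure time in units of $1/\omega$, where $\omega^2=m_0/\delta$. To cubic order, (2) reads

$$\xi''+(a_0+a_1\xi+a_2\xi^2)\xi'+\xi+g_2\xi^2+g_3\xi^3=0,$$

with $a_j=D^{(j)}(y_0)/(j!\sqrt{\delta m_0})$ and $g_j=g^{(j)}(y_0)/(j!\,m_0)$. At a nondegenerate Hopf point, the squared amplitude $A^2$ and the frequency $\Omega$ are smooth in the parameter [11]. They can therefore be found by matching harmonics. With phase $\theta$, the second-order solution is

$$\xi=A\cos\theta+A^2\left(-\frac{g_2}2+\frac{g_2}6\cos2\theta-\frac{a_1}6\sin2\theta\right)+O(A^3).\tag{S1}$$

At third order, the coefficients of $\sin\theta$ and $\cos\theta$ give, up to $O(A^4)$,

$$a_0=-\frac{A^2}4(a_2-a_1g_2),\qquad\Omega^2=1+A^2\left(\frac{3g_3}4-\frac{5g_2^2}6-\frac{a_1^2}{12}\right).$$

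Since $d/dy=m\,d/dg$,

$$a_2-a_1g_2=\frac{m^2D_{gg}}{2\sqrt{\delta m}},\qquad\frac{3g_3}4-\frac{5g_2^2}6=\frac{3m^2n_{gg}}{8n},\qquad a_1^2=\frac{mD_g^2}\delta.$$

Thus $D_{gg}>0$ makes the bifurcation nondegenerate and supercritical, with

$$A^2=-\frac{8D_0}{m^2D_{gg}}+O(D_0^2).\tag{S2}$$

Substitution into $P_\tau=P_h/\Omega$ proves (3).

The FHN model has the form (2) with $\delta=\epsilon$, $D=3u^2-1+b\epsilon$ and $g=(1-b)u+bu^3+a$. Hence $m=1-b^2\epsilon+bD$. At the Hopf point,

$$m=1-bs,\qquad D_g^2=\frac{12(1-s)}{m^2},\qquad D_{gg}=\frac{6(1-2b+bs)}{m^3}.$$

The bracket in (3) equals $D_g^2/(3\epsilon m^2)-bD_{gg}/(2m)$, and $dD_0/d\ln\epsilon=s$. This gives (4). For $b=1/2$ it reduces to $(7s-4)/[3s(2-s)]$, whose range on $(0,1]$ is $(-\infty,1]$.

### S2. The global lower bound (Result 2)

A periodic orbit has one rising and one falling arc. Let their speeds be $p_+(y)>0$ and $p_-(y)>0$. Equation (2) gives $\delta p_\pm'=\mp D-g/p_\pm$. The damping cancels in the sum $p=\delta(p_++p_-)$:

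$$p'=-g\left(\frac1{p_+}+\frac1{p_-}\right).\tag{S3}$$

So $p$ increases from zero to a maximum $p_0$ at $y_0$ and then decreases to zero. Let $g_L<0<g_R$ be the values of $g$ at the two points with a given $p$. Then

$$P_\tau=\int_0^{p_0}\left(\frac1{g_R}+\frac1{|g_L|}\right)dp.\tag{S4}$$

Since $(p_++p_-)(1/p_++1/p_-)\ge4$, Eq. (S3) implies

$$p_0^2-p^2\ge8\delta G,\qquad G=\int_{y_0}^yg\,dy.$$

By concavity, $n$ lies below its tangent at $g=0$. Thus $0<n\le n(y_0)(1-\beta g)$ for some constant $\beta$, and

$$G=\int_0^g\frac{\gamma\,d\gamma}{m(\gamma)}\ge\frac{g^2}{2m_0(1-\beta g)^2}.$$

Combining the last two displays gives

$$\frac{1-\beta g}{|g|}\ge\frac{2\sqrt{\delta/m_0}}{\sqrt{p_0^2-p^2}}.$$

Add this inequality for $g_R$ and $g_L$. The terms in $\beta$ cancel, and (S4) yields $P_\tau\ge2\pi\sqrt{\delta/m_0}$. Strict concavity makes the bound on $G$ strict.

### S3. Global dynamics of the BZ model (Results 3 and 4)

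In terms of $h$,

$$y=\sqrt{\frac{1+h}{1-h}},\qquad D=\delta y+\frac2{1+h}-1-h+h^2,\qquad D_{gg}=\frac{\delta y(1+2h)}{(1-h^2)^2}+\frac4{(1+h)^3}+2.\tag{S5}$$

At the minimum of $y$ on a periodic orbit, $\phi(y)=z>0$. Every periodic orbit therefore lies in $y>1$, where $0<h<1$ and $D$ is strictly convex in $g$. The only equilibrium has $h=f$, and

$$D_0=\delta y_0-\frac{(1-f)k}{1+f}.$$

Hence $D_0<0$ exactly when $f>f_*$ and $\epsilon<\epsilon_H$. Result 1 gives supercriticality.

*Nonexistence for $D_0\ge0$.* Since $\dot v=-g$, the time average of $g$ over a cycle vanishes. Jensen's inequality gives $\langle D\rangle>D_0\ge0$. The nontrivial Floquet exponent is $-\langle D\rangle/\delta$, so every cycle is attracting. The equilibrium is also attracting, including at $D_0=0$ by supercriticality. A nonperiodic point inside a cycle would then have no possible backward limit set, contradicting the Poincaré–Bendixson theorem.

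*Existence for $D_0<0$.* For $M>1+\delta y_0^2/2$, the compact set $\{y\ge1,\ 0\le z\le1,\ v\le M\}$ is forward invariant. This follows from (6) on its first three sides. On the side $v=M$ we have $y>y_0$, so $\dot v<0$. The equilibrium is repelling, and Poincaré–Bendixson gives a cycle.

*Uniqueness.* Zhang's theorem [16] states that a Liénard equation has at most one limit cycle, which is stable if it exists, under these hypotheses:

- $D$ is continuous and $g$ is locally Lipschitz, with $(y-y_0)g>0$ for $y\ne y_0$ and $G(\pm\infty)=\infty$.
- $D/g$ is nondecreasing on each side of $y_0$ and is not constant near $y_0$.

Replace $D$ and $g$ for $y<1$ by their values at $y=1$, which leaves every cycle of the model intact. For $y>1$, convexity gives

$$\left(\frac Dg\right)'=\frac{m(gD_g-D)}{g^2}\ge-\frac{mD_0}{g^2}>0,$$

so the theorem applies. There are no nonisolated cycles, since by analyticity an annulus of cycles would extend inward to the repelling equilibrium. This proves Result 3.

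*Bounds.* From (7),

$$\frac{n_{gg}}n=-\frac{5+2h+2h^2}{9(1-h^2)^2}<0.\tag{S6}$$

Result 2 gives the first bound in (9). The extrema of $v$ occur at $y=y_0$, so $p_0=\Delta v$. Inserting $g_R<1-f$ and $|g_L|<f$ into (S4) gives the second bound.

### S4. The high-temperature end (Result 5)

At the Hopf point, (7) and (S5) give

$$\delta y_0=\frac{(1-f)k}{1+f},\quad m_0=(1-f)^2y_0,\quad\omega=\frac{1+f}{\sqrt k},\quad D_g=\frac Q{(1+f)^2},\quad D_{gg}=\frac W{(1-f)(1+f)^3}.$$

In particular, $W>0$ and $P_H=2\pi/\omega$. Nearby, $-D_0=2\delta y_0\lambda+O(\lambda^2)$. Substituting these values and (S6) into (3) gives

$$\ln\frac{P_\tau}{P_h}=\frac{\Xi\lambda}{3W}+O(\lambda^2),\qquad\Xi=k(2k+7)+\frac{2Q^2}{1-f^2}.$$

Since $P_h=P_He^{-\lambda}$, the formula for $C$ follows. The bound $C<5/6$ follows from the identity

$$2\Xi-W=\frac{(2Q+1-f^2)^2}{1-f^2}+f(6f^3+2f^2-8f+3),$$

because the last cubic is positive at $f=0.6$ and increasing beyond it. Also $Q(1)=W(1)=3$, so $C\to-\infty$ as $f\to1$.

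To first order, $v$ and $z$ deviate from equilibrium by $\delta\dot\xi$ and $\delta(\dot\xi-y_0\xi)$. Thus $\Delta v=2\delta\omega A+O(A^2)$, and (S2) gives the first formula in (11). The amplitude of $z$ about $z_0=f/y_0$ is $B=\delta A\sqrt{\omega^2+y_0^2}+O(A^2)$, so

$$\frac B{z_0}=4k\sqrt{\frac\lambda{fW}}+O(\lambda).$$

For the asymmetry, eliminate $y$ from (6):

$$\ddot z=-\frac{z\,[z-\phi(y)]}\delta-y\dot z,\qquad y=\frac{f-\dot z}z.\tag{S7}$$

The derivative of the right side with respect to $\dot z$ is $-D(y)/\delta+\dot z/z$. The coefficient of $(z-z_0)\dot z$ is therefore $\chi=\omega^2D_gy_0/z_0$.

As in (S1), this term adds $\chi B^2\sin2\theta/(6\omega)$ to $B\cos\theta$. The other quadratic terms add functions even in $\theta$, which do not move the extrema at this order. The maximum and minimum lie at $\theta=\chi B/(3\omega)$ and $\theta=\pi-\chi B/(3\omega)$, up to $O(B^2)$. Hence

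$$1-R_\epsilon=\frac{4\chi B}{3\pi\omega}+O(B^2),\qquad\frac{\chi z_0}\omega=\frac Q{\sqrt{k(1-f^2)}},$$

which completes (11).

### S5. The low-temperature end (Result 6)

Where $\dot z=0$, Eq. (6) gives $\ddot z=zg/(\delta y)$. Maxima of $z$ therefore lie in $y<y_0$ and minima in $y>y_0$. The cycle crosses $y=y_0$ twice, so $z$ has exactly one of each.

**The constant $\kappa$.** Write (12) as $Z'=H(q)$, with $q=\sqrt UZ$ and $H(q)=-(f-q)/(1-q)$. For $0\le q\le f$,

$$-f\le H\le q-f,\qquad H'\ge1-f.$$

The strip $0\le q\le f$ is invariant as $U$ decreases. The solutions with $Z(N)=0$ increase with $N$, are uniformly Lipschitz, and satisfy $Z\le f/\sqrt U$. They converge to a solution $Z_*$. It is unique, because two solutions in the strip separate as $U$ increases although both tend to zero.

Integrating $Z'\le\sqrt UZ-f$ gives

$$\kappa\ge f\int_0^\infty e^{-2U^{3/2}/3}dU=(3/2)^{2/3}\Gamma(5/3)f>1.18f.$$

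From $Z'\ge-f$ we get $\sqrt U(\kappa-fU)\le f$. Choosing $U=\kappa/(3f)$ gives $\kappa\le3\cdot2^{-2/3}f<1.89f$.

We now follow an orbit starting at $z=z_s$ on the segment $\Sigma=\{y=y_0,\ 0\le z\le\phi(y_0)/2\}$. All estimates are uniform on $\Sigma$, and $K$ denotes constants independent of $\epsilon$.

**Step 1: The passage through the fold.** We use the classical fold asymptotics [17]. Suppose that an orbit of a smooth planar fast–slow system falls onto an attracting branch, follows it with nonzero speed to a fold, and jumps to a fixed transversal. Let the leading terms at the fold be $\delta\dot y=(z-\phi_*)+a_*(y-y_*)^2$ and $\dot z=b_*$, with $a_*,b_*>0$. Put $\zeta=\Omega_0(b_*^2\delta^2/a_*)^{1/3}$. Then the orbit arrives with $z=\phi_*+\zeta$, and its travel time exceeds that of the reduced flow by $\zeta/b_*$. Both errors are $O(\delta\ln(1/\delta))$, uniformly on compact sets of such initial points.

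In (6), orbits from $\Sigma$ fall onto the branch $y<y_*$, where the reduced flow is $\dot z=f-h_s\ge b_*$. Also $-\phi''(y_*)/2=a_*$. The orbit therefore returns to $y=y_0$ with

$$v_{\max}=\phi_*+d\epsilon^{4/3}+O(\eta),\qquad\tau_{\rm up}=\int_{z_s}^{\phi_*}\frac{dz}{f-h_s}+\frac{d\epsilon^{4/3}}{b_*}+O(\eta).\tag{S8}$$

Call the arrival time $\tau=0$. At that time $\dot z<0$, because $y_0\phi_*>f$. At the earlier crossing of a fixed $y_1\in(y_*,f/\phi_*)$, we have $z=\phi_*+o(1)$ and so $\dot z>0$. Between these crossings $\delta\dot y$ is bounded below by a positive constant. The maximum of $z$ thus occurs at $\tau=O(\epsilon^2)$.

**Step 2: The fast fall of $z$.** Work on $0\le\tau\le\epsilon^{3/4}$, where $v=\phi_*+O(\epsilon^{3/4})$ because $|\dot v|\le1$. Put $u_1=[\phi_*-\phi(y_0)]/3$. For $y\ge y_0$ and $u\le u_1$,

$$\delta\dot y=v-u-\phi\ge u_1.$$

So $u$ reaches $u_1$ at a time $\tau_1=O(\epsilon)$ and stays above it for the rest of the interval. Use $d\tau\le\delta\,dy/u_1$ before $\tau_1$, and $y\ge\sqrt{u_1}/\epsilon$ afterwards. Since $1-h\le2/y^2$ and $\phi\le1/y$,

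$$\int(1-h)\,d\tau=O(\epsilon^2),\qquad\int\phi\,d\tau=o(\epsilon).\tag{S9}$$

Let $w=\sqrt u$ and $I=\int_0^\tau y\,d\tau$. We have $2\epsilon\dot w=\phi_*-w^2+r$, where $r=v-\phi_*-\phi$ satisfies $\int|r|\,d\tau=o(\epsilon)$. Dividing by $\epsilon(\sqrt{\phi_*}+w)$ and integrating gives, uniformly,

$$I=\frac{\sqrt{\phi_*}\,\tau}\epsilon-2\ln\left(1+\frac w{\sqrt{\phi_*}}\right)+o(1).\tag{S10}$$

The minimum of $z$ is the first zero $\tau_2$ of $J=(z-f/y)e^I$, which obeys $\dot J=fe^I\dot y/y^2$. Before $\tau_1$ we have $I\le\epsilon^2y^2/u_1\le1$. Integration then gives $J(\tau_1)=\phi_*+O(\epsilon)$. After $\tau_1$, write the same equation as

$$\dot J=\frac f{2u}J-\frac{\epsilon fg\,e^I}{2u^{3/2}},\qquad g=1-f+O(\epsilon^2).$$

Its integrating factor is $1+o(1)$, so $\tau_2$ is determined by

$$\epsilon f(1-f)\int_{\tau_1}^{\tau_2}\frac{e^I}{2u^{3/2}}\,d\tau=\phi_*+o(1).$$

By (S10), such a time exists and is of order $\epsilon\ln(1/\epsilon)$. All but a vanishing fraction of the integral comes from $[\tau_2/2,\tau_2]$. On that interval $z\to0$, because $\dot z\le f-\sqrt{u_1}\,z/\epsilon$ after $\tau_1$. Hence $u\to\phi_*$ there, and

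$$\frac{\epsilon^2f(1-f)}{8\phi_*^2}\,e^{\sqrt{\phi_*}\tau_2/\epsilon}=\phi_*+o(1),\qquad\tau_2=\frac{\epsilon\,[L+o(1)]}{\sqrt{\phi_*}}.\tag{S11}$$

**Step 3: The return to $\Sigma$.** After $\tau_2$, and while $y>y_0$, the variable $z$ increases. Thus $q=yz<f<h$ and $\dot u=q-h<0$. Put $u=\epsilon^{2/3}U$ and $z=\epsilon^{2/3}Z$, so that $q=\sqrt UZ$. Then

$$\frac{dZ}{dU}=-\frac{f-q}{h-q},\qquad\left|\frac{dZ}{dU}-H(q)\right|\le\frac{1-h}{1-f}\le\frac{K\epsilon^{4/3}}U.$$

The initial value $U_2$ is of order $\epsilon^{-2/3}$, and $|Z-Z_*|\le f/\sqrt{U_2}\le1$ there. Since $H'\ge1-f$, integration toward smaller $U$ gives

$$|Z-Z_*|\le e^{-\frac23(1-f)(U_2^{3/2}-U^{3/2})}+K\epsilon^{4/3}\ln\frac{U_2}U.\tag{S12}$$

In particular, $q=O(\epsilon^{2/3})$ for $y_0\le y\le2y_0$. For $y\ge2y_0$ we have $h-q\ge h(2y_0)-f$. So $-\dot u$ is bounded below by a positive constant, and the orbit reaches $y_0$ with

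$$\int(1-h)\,d\tau\le K\epsilon^2\int\frac{du}u=O(\eta).\tag{S13}$$

At arrival $U=\epsilon^{4/3}y_0^2$. By (S12), both $z$ and $v$ then equal $\kappa\epsilon^{2/3}+O(\eta)$.

**Step 4: Closing the cycle.** For small $\epsilon$, the return map sends $\Sigma$ into itself. It has a fixed point, which lies on the unique cycle. On that cycle $z_s$ and $v_{\min}$ equal $\kappa\epsilon^{2/3}+O(\eta)$, and (S8) gives (14).

Integrating $\dot v=-(1-f)+(1-h)$ with (S9) and (S13) shows that the time spent in $y>y_0$ is $\Delta v/(1-f)+O(\eta)$. Since $h_s(z)=z+O(z^2)$,

$$\int_0^{z_s}\frac{dz}{f-h_s}=\frac{z_s}f+\frac{z_s^2}{2f^2}+O(z_s^3).$$

Adding the two travel times proves (13). Equation (S11) then gives (15).

**The endpoint bound.** The mean of $h_s$ over $[0,\phi_*]$ is

$$f_*-\frac1{\phi_*}\int_0^{f_*}\frac{h(1-h)}{\sqrt{1-h^2}}\,dh=f_*-\frac{1-\sqrt{f_*}+\frac12f_*^{3/2}-\frac12\arcsin f_*}{\phi_*}=0.206\ldots$$

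Jensen's inequality and $\phi_*>0.3$ give $P_0>0.24/[(1-f)(f-0.2)]$. Therefore

$$\frac{P_H}{P_0}<\Theta(f)=\frac{2\pi\sqrt k\,(1-f)(f-0.2)}{0.24\,(1+f)}.$$

The function $\ln\Theta$ is concave, because $\ln k$, $\ln(1-f)$ and $\ln[(f-0.2)/(1+f)]$ are. At $f=0.78$ we have $\Theta<1.17$ and $|(\ln\Theta)'|<0.09$. The tangent at this point gives $\Theta<1.17e^{0.09\times0.22}<1.2$ on $(f_*,1)$.

### S6. Recovering the parameters (Result 7)

**The cycle is not algebraic.** Along an orbit,

$$(v-\Phi)\frac{dv}{dy}=-\delta g,\qquad\Phi=\frac{\delta y^2}2-\frac1y+\frac{2y}{1+y^2},\qquad g=1-f-\frac2{1+y^2}.\tag{S14}$$

Suppose an arc of the cycle lies on an irreducible real algebraic curve. All its $N\ge1$ complex branches $v_j(y)$ satisfy (S14), and their sum $\sigma$ is a real rational function. We examine their Puiseux series.

If a branch is unbounded at a finite point, then $v_j-\Phi=-\delta g/v_j'\to0$, since $g$ has only simple poles. That point must therefore be a pole of $\Phi$. Substitution into (S14) gives:

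| Point | Bounded branch | Unbounded branch |
|---|---|---|
| $y=0$ | $v_j'\to0$ | $(v_j-\Phi)'\to0$ |
| $y=i$ | $v_j'\to\delta i$ | $(v_j-\Phi)'\to\delta i$ |

At infinity, a branch of order $y^\nu$ with $\nu>0$ has $v_j-\Phi=O(y^{1-\nu})$. This forces $\nu=2$, and then

$$v_j=\frac{\delta y^2}2+\frac fy+o(1/y).\tag{S15}$$

Let $N_0$, $N_1$ and $N_\infty$ count the unbounded branches at $0$, $i$ and $\infty$. The principal parts of $\sigma$ give

$$\sigma-N_0\Phi=(N_\infty-N_0)\frac{\delta y^2}2+(N_1-N_0)\frac{2y}{1+y^2}+\text{const}.$$

The derivative at $0$ gives $N_1=N_0$. The derivative at $i$ then gives $N=N_\infty-N_0$. Since $N_\infty\le N$, we have $N_0=0$ and $N_\infty=N$. Thus $\sigma=N\delta y^2/2+\text{const}$, which contradicts the term $Nf/y$ required by (S15).

**Identification.** The coordinates $(y,v)$ and $(\psi,\psi_t)$ are birationally related, so no nonzero polynomial in $(\psi,\psi_t)$ vanishes on the cycle. By (S7), $\psi_{tt}=\mathcal A(\psi,\psi_t)$, where

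$$\mathcal A(\psi,p)=-\frac{\psi\,[\psi/c-\phi(y)]}{\delta t_s^2}-\frac{yp}{t_s},\qquad y=\frac{t_s(\alpha-p)}\psi,\qquad\alpha=\frac{fc}{t_s}.$$

Two parameter sets producing the same signal give rational functions $\mathcal A$ that agree on the cycle. They therefore agree identically.

The function $p\mapsto\mathcal A(1,p)$ has poles at $\alpha$ and $\alpha\pm i/t_s$, which determine $\alpha$ and $t_s$. Its residue at $\alpha$ is $1/(\delta t_s^3)$, which determines $\delta=2\epsilon^2$. Its polynomial part is $p^2-\alpha p-1/(c\delta t_s^2)$, which determines $c$. Finally, $f=\alpha t_s/c$.
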